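\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
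\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Maps of nonzero degree to complete flags]{Fano Manifolds with Maps of Nonzero Degree to Complete Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M15; Secondary 14J45, 14E30, 55M25}
\keywords{Fano manifold, complete flag variety, odd symplectic flag variety, mapping degree, conic bundle, double cover}

\begin{document}

\begin{abstract}
Let $G$ be a complex semisimple group with no simple factor of rank two.
We classify the smooth Fano varieties that have the dimension and the
Picard number of $G/B$ and admit a continuous map to $G/B$ of nonzero
degree. They are explicit fiber products of double covers of products of
complete flag varieties and odd symplectic flag varieties. The case of odd
degree, in which only $G/B$ occurs, is due to Watanabe.

For arbitrary $G$, and with no hypothesis on the Picard number, we also
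show that a smooth Fano variety of pseudoindex at least two with a map of
nonzero degree to $G/B$ is a complete flag variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $F=G/B$ be the variety of Borel subgroups of a complex semisimple
group $G$, that is, a \emph{complete flag variety}. Denote by $W$ its Weyl
group and put $N=\dim F$. Consider a smooth Fano variety $X$ of dimension
$N$ and a map $f:X\to F$ that is continuous for the classical topology.
Watanabe \cite[Theorem~1.1]{Wat} proved that $X\cong F$ if the Picard
numbers $\rho(X)$ and $\rho(F)$ agree and $\deg f$ is odd. We determine
what happens when the degree is only assumed to be nonzero. Besides the
exchange of the types $B_n$ and $C_n$, two constructions appear.

For $n\ge2$, give $\CC^{2n-1}$ an alternating form of rank $2n-2$. Mihai's
\emph{odd symplectic flag variety} $O_n$ parametrizes the flags
$U_1\subset\cdots\subset U_n$ of isotropic subspaces with $\dim U_k=k$
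\cite{Mihai}. It is Fano but not homogeneous; for instance, $O_2$ is the
Hirzebruch surface $\FF_1$. A \emph{model for $W$} is a product
\[
 M=F_0\times O_{n_1}\times\cdots\times O_{n_m}\qquad(m\ge0),
\]
where $F_0$ is a complete flag variety, possibly a point, and the Coxeter
graph of $W$ is the disjoint union of that of $F_0$ and of
$D_{n_1},\ldots,D_{n_m}$. Here $D_2=A_1\sqcup A_1$ and $D_3=A_3$. The nef
cone of $M$ is generated by a basis $\omega_1,\ldots,\omega_r$ of
$\Pic(M)$, whose dual basis consists of rational curves
$\Gamma_1,\ldots,\Gamma_r$. We call $j$ \emph{free} if $\Gamma_j$ is a
fiber of a smooth $\PP^1$-fibration. Each factor $O_n$ contributes one
index that is not free.

Choose disjoint sets $I_1,\ldots,I_k$ of free indices, $k\ge0$, such that
\[
 \lambda_a:=\sum_{j\in I_a}\omega_j\quad\text{satisfies}\quad
 \lambda_a^3\ne0\text{ in }H^6(M,\QQ).
\]
Choose also smooth divisors $H_a\in|2\lambda_a|$ whose sum has simple
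normal crossings. The fiber product over $M$ of the double covers branched
along $H_1,\ldots,H_k$ will be called a \emph{standard cover} of $M$. If
all simple factors of $G$ have rank at least three, the condition
$\lambda_a^3\ne0$ only says that $I_a$ is nonempty.

\begin{theorem}\label{thm:main}
Assume that no simple factor of $G$ has rank two. For a smooth Fano
variety $X$ of dimension $N$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\rho(X)=\rho(F)$, and there is a continuous map $X\to F$ of nonzero
degree.
\item The subalgebra of $H^*(X,\QQ)$ generated by $H^2(X,\QQ)$ is
isomorphic to $H^*(F,\QQ)$ as a graded algebra.
\item $X$ is a standard cover of a model for $W$.
\end{enumerate}
\end{theorem}

The restriction on $G$ cannot be dropped, because the statement is false
in types $A_2$ and $B_2$ (Remark~\ref{rem:rank-two}). We do not classify
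the varieties that occur in the presence of factors of rank two. Our second
theorem holds for every $G$, and it involves neither the parity of the
degree nor the Picard number. Recall that the pseudoindex $\iota_X$ is the
least anticanonical degree of a rational curve.

\begin{theorem}\label{thm:pseudoindex}
Let $F$ be any complete flag variety, and let $X$ be a smooth Fano variety
with $\dim X=\dim F$ and $\iota_X\ge2$. If there is a continuous map
$X\to F$ of nonzero degree, then $X$ is a complete flag variety with the
same Coxeter graph as $F$.
\end{theorem}

Both proofs start from Watanabe's observation that a positive-definite
quadratic relation forces elementary contractions to have fibers of
dimension at most one. Both use the characterization of complete flags by
smooth $\PP^1$-fibrations \cite{OSWW,OSW}. In \cite{Wat}, odd degree makes
$K_X$ divisible by two, which excludes blow-ups and singular conics. In
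even degree both occur, and they are the subject of most of this paper.

We show that a blow-up singles out a factor of $W$ of type $D_n$. For a
conic bundle with singular fibers, the quadratic relation gives a class of
degree four on the ambient $\PP^2$-bundle that vanishes on $X$. Apart from
some small cases, which we treat separately, Artin vanishing then produces
a multisection disjoint from $X$. The multisection yields an involution of
$X$. After finitely many quotients no singular conics remain, and we
identify the resulting variety with a model.

\section{Extremal rays and reflecting hyperplanes}\label{sec:rays}

We work over $\CC$ and refer to \cite{KM} for Mori theory and to
\cite{Humphreys} for root systems. Products of divisor classes are taken in
rational cohomology, and pullbacks are often omitted from the notation. We
use the following facts on a smooth Fano variety freely. Its Picard group
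is torsion free and equals $H^2(-,\ZZ)$, its Mori cone is generated by
finitely many curves, and its nef divisors are semiample. It is rationally
connected, so all its smooth projective images are simply connected.

Put $V=H^2(F,\QQ)$. By Borel \cite{Borel}, $H^*(F,\QQ)$ is the quotient of
$\Sym V$ by the $W$-invariants of positive degree. In particular, it
depends only on the Coxeter graph, and a $W$-invariant positive-definite
element $Q\in\Sym^2V$ vanishes in it. We regard coroots as linear forms on
$V$. The Weyl dimension formula gives
\begin{equation}\label{eq:volume}
 D^N=c\prod_{\gamma>0}\gamma(D)\qquad(D\in V),
\end{equation}
where $c\ne0$ and $\gamma$ runs over the positive coroots. For $L\in V$,
let $\nu(L)$ be the largest integer with $L^{\nu(L)}\ne0$.

\begin{lemma}\label{lem:nu}
Let $L\in V$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\nu(L)$ is the number of positive coroots that do not vanish on $L$.
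\item If $L$ has a nonzero component in an irreducible summand of rank at
least three, then $\nu(L)\ge3$. In case of equality, the summand has type
$A_3$, and $L$ is $W$-conjugate to a multiple of the fundamental weight of
an end node.
\item If $\nu(L)\ge k+2$, then $DL^k\ne0$ for every nonzero $D\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
After acting by $W$, we may assume that $L$ is the pullback of an ample
class on some $G/P$. Then $\nu(L)=\dim G/P$, which gives (i) and (ii). If
$D$ is nonzero on the fibers of $F\to G/P$, then (iii) follows from the
Leray--Hirsch theorem. Otherwise it follows from the hard Lefschetz theorem
on $G/P$.
\end{proof}

Next, let $\pi:X\to S$ be a conic bundle between smooth projective
varieties. Put $h=-K_{X/S}$ and $\cE=\pi_*\OO_X(h)$. Then $X$ is a divisor
in the $\PP^2$-bundle $\PP$ of lines in $\cE^\vee$, whose tautological
class we also denote by $h$. It is defined by a quadratic form
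$q:\cE^\vee\to\cE\otimes\cM$, and adjunction gives $\cM=\det\cE^\vee$. Thus
the discriminant $\Delta=\{\det q=0\}$ belongs to $|\cM|$. Since $X$ is
smooth, $\Delta$ is reduced. Let $\Sigma\subset X$ be the set of singular
points of the fibers.

\begin{lemma}\label{lem:conic}
Let $\delta\in N^1(S)_\QQ$, and suppose that $\alpha=h+\delta$ satisfies
$\alpha^2=\pi^*\kappa$ for some $\kappa\in H^4(S,\QQ)$. Put
$L=\alpha+\delta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The restriction $H^4(\PP,\QQ)\to H^4(X,\QQ)$ is not injective.
\item $\delta=\Delta/4$, and the normal bundle of $X$ in $\PP$ has class
$2L$.
\item $c(T_X-\pi^*T_S)=(1+2\alpha)(1+L)/(1+2L)$.
\item $\Sigma$ is the support of an effective cycle $[\Sigma]$ of
codimension two and class $L\Delta/2$. It lies in the singular locus of the
reduced divisor $\pi^*\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $\Theta=(h+\delta)^2-\kappa$ on $\PP$ is nonzero and restricts to
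zero on $X$, which proves (i). Since $X$ has class $2h+\Delta$, we get
$(h+\Delta/2)\Theta=0$ on $\PP$. There is only one monic cubic relation for
$h$ over $H^*(S,\QQ)$, so
\[
 t^3-c_1(\cE)t^2+c_2(\cE)t-c_3(\cE)
 =(t+\Delta/2)\bigl((t+\delta)^2-\kappa\bigr).
\]
The coefficient of $t^2$ gives $\Delta=\Delta/2+2\delta$, hence (ii).
Substituting $t=1+h$ and restricting to $X$, we find
$c(T_{\PP/S}|_X)=(1+L)(1+2\alpha)$, hence (iii).

The set $\Sigma$ is the degeneracy locus of $T_X\to\pi^*T_S$. The form $q$
has rank two at the smooth points of $\Delta$, so $\Sigma$ has the expected
codimension two. By Porteous' formula \cite[Theorem~14.4]{Fulton}, its
class is $c_2(T_X-\pi^*T_S)=2L(L-\alpha)=L\Delta/2$. Where $q$ has rank
one, $\Delta$ itself is singular. Near the node of a line pair, $X$ has the
analytic equation $uv=t$, where $t$ is an equation of $\Delta$. In both
cases $\pi^*\Delta$ is singular along $\Sigma$.
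\end{proof}

Suppose now that $X$ is a smooth Fano variety of dimension $N$ with an
injective graded homomorphism $H^*(F,\QQ)\to H^*(X,\QQ)$. By Poincar\'e
duality, a map of nonzero degree induces one. We view $V$ as a subspace of
$N^1(X)_\QQ$ and curves as linear forms on $V$. Formula \eqref{eq:volume}
holds on $X$, with another nonzero constant.

\begin{proposition}\label{prop:rays}
Let $R$ be an extremal ray on which $V$ does not vanish. Its contraction
$\pi:X\to S$ has smooth target and is either the blow-up of a smooth
subvariety of codimension two or a conic bundle.

In the second case, $V\cap R^\perp$ is the hyperplane of a reflection
$s\in W$. The class $\alpha\in V$ with $s\alpha=-\alpha$ and degree two on
the fibers satisfies the hypothesis of Lemma~\ref{lem:conic}.
\end{proposition}

\begin{proof}
We repeat the argument of \cite[Proposition~2.1]{Wat}. Write
$Q=\sum D_a^2$ in a real basis of $V$. On a surface $Z$ in a fiber, we have
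$D_a\equiv c_aH$ with $H$ ample and the $c_a$ not all zero. This gives
$0=Q\cdot Z=(\sum c_a^2)H^2\cdot Z>0$. Thus the fibers have dimension at
most one. The first assertion is the description of such contractions by
Ando and Wi\'sniewski \cite{Ando}, \cite[Theorem~1.2]{Wis}.

For a conic bundle, $D^N$ vanishes on $V\cap R^\perp$, which is therefore a
reflecting hyperplane by \eqref{eq:volume}. Since $Q$ is $s$-invariant,
$Q=c'\alpha^2+Q'$ with $c'>0$ and $Q'\in\Sym^2(V\cap R^\perp)$. Hence
$\alpha^2$ comes from $S$. So does $\alpha-h$, which vanishes on $R$.
\end{proof}

We say that $X$ is \emph{of type $W$} if moreover $V=N^1(X)_\QQ$. This is
condition (2) of Theorem~\ref{thm:main}. \emph{Until the end of
Section~\ref{sec:covers}, $X$ is a smooth Fano variety of type $W$, and $W$
has no irreducible factor of rank two.}

\begin{proposition}\label{prop:birational}
Let $E$ be the exceptional divisor and $\ell$ a nontrivial fiber of a
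birational elementary contraction of $X$. Then $W$ has a factor of type
$D_n$, $n\ge2$, with the following property. The corresponding summand
$V_E$ of $V$ has a basis $e_1,\ldots,e_n$, with dual coordinates
$x_1,\ldots,x_n$, in which its coroots are proportional to the
$x_a\pm x_b$, and
\[
 \ell=x_n,\qquad E=-e_n.
\]
\end{proposition}

\begin{proof}
The hyperplane $\ell^\perp$ contains a nef and big class, so $\ell$ is not
proportional to a coroot. For $D\in\ell^\perp$ we have $E\cdot D^{N-1}=0$.
Differentiating \eqref{eq:volume}, we obtain
$\sum_{\gamma>0}\gamma(E)/\gamma=0$ on $\ell^\perp$. Two coroots are
proportional on $\ell^\perp$ exactly when they lie in one plane through
$\ell$. Comparing poles, we get
\begin{equation}\label{eq:plane}
 \sum_{\gamma\in\Pi,\ \gamma>0}\frac{\gamma(E)}{\gamma}=0
 \quad\text{on }\ell^\perp,\text{ for every plane }\Pi\ni\ell.
\end{equation}
Call a coroot \emph{active} if $\gamma(E)\ne0$, and call a plane through
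$\ell$ active if it contains an active coroot. By \eqref{eq:plane}, an
active plane is spanned by two active coroots. We shall use that the
coroots of an irreducible system that lie outside a hyperplane span the
whole space.

Suppose first that an active plane is spanned by coroots $\gamma,\gamma'$
of different irreducible factors. Write $\ell=a\gamma+a'\gamma'$, where
$aa'\ne0$. Any two coroots spanning a plane through $\ell$ are proportional
to the two components of $\ell$. Hence $\pm\gamma,\pm\gamma'$ are the only
active coroots, and both factors have rank one. Equation \eqref{eq:plane}
says that $a\gamma(E)=a'\gamma'(E)$. The assertion holds with $n=2$,
$x_1=a\gamma-a'\gamma'$ and $x_2=\ell$.

Otherwise, $\ell$ and all active coroots belong to one irreducible factor.
Its rank is at least two, hence at least three, so there are at least two
active planes. Any two of them span a subsystem of rank three. This
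subsystem is irreducible, because in a reducible system of rank three two
planes spanned by coroots meet in the line of a coroot.

Suppose that it has type $B_3$ or $C_3$, with coroot lines spanned by the
$y_a$ and $y_a\pm y_b$. The planes spanned by coroots have the normals
$(1,0,0)$, $(1,1,0)$, $(1,1,1)$, up to signs and permutations. Taking cross
products, we may assume that $\ell$ is proportional to $y_1+y_2+2y_3$ or to
$y_1+y_2+y_3$. In the first case, each of $y_1$, $y_2$, $y_1-y_3$ spans the
only coroot line in its plane through $\ell$. These three forms vanish on
$E$, contrary to $E\cdot\ell=-1$. In the second case, the $y_a-y_b$ vanish
on $E$ for the same reason, so the $y_a(E)$ have a common value $t\ne0$.
For the plane spanned by $y_3$ and $y_1+y_2$, the sum \eqref{eq:plane} is
then $t/y_3-2t/y_3\ne0$, a contradiction.

Thus the subsystem has type $D_3$, with coroots $\pm y_a\pm y_b$. Here two
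planes spanned by coroots meet in the line of a coroot unless both are
coordinate planes. Consequently, the coroot lines in an active plane $\Pi$
are spanned by $\ell\pm x_\Pi$, where $\ell$ and the various $x_\Pi$ are
mutually orthogonal and of equal length. Equation \eqref{eq:plane} gives
$x_\Pi(E)=0$. Since the active coroots span the factor, the $x_\Pi$ and
$\ell$ form a basis $x_1,\ldots,x_n=\ell$, and $E=-e_n$.

The reflections associated with the $x_n\pm x_a$ generate $W(D_n)$. This
group moves any coroot of the factor to one with nonzero $x_n$-coefficient,
that is, to an active one. Hence the factor has type $D_n$, as asserted.
\end{proof}

We call the $V_E$ the \emph{special blocks} of $V$. The irreducible
summands that lie in no $V_E$ are the \emph{ordinary blocks}.

\begin{proposition}\label{prop:chamber}
Distinct birational rays have special blocks with no common summand. Let
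$\widetilde W$ be obtained from $W$ by enlarging $W(D_n)$ to $W(B_n)$ on
each special block. Then the nef cone of $X$ is a closed chamber of
$\widetilde W$.
\end{proposition}

\begin{proof}
By \eqref{eq:volume}, the ample cone lies in an open chamber $\mathcal C$
of $W$, and $\ell^\perp$ meets $\mathcal C$ for each birational ray.
Suppose that the blocks of two such rays $\ell,\ell'$ have a common
summand, and consider the integer $\mu=(E\cdot\ell')(E'\cdot\ell)$.

If the summand has rank at least three, then $\mu$ is the squared cosine of
the angle between $\ell$ and $\ell'$. So they are orthogonal. The
reflections in $\ell^\perp$ and $\ell'^\perp$ normalize $W$ and preserve
$\mathcal C$. They induce two distinct commuting involutions of the graph
$D_n$. This is impossible, as its automorphism group is $\ZZ/2\ZZ$ or
$S_3$.

Otherwise both blocks have type $D_2$. Write $E=-(u_1+u_2)/2$, where the
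$u_a$ span summands of rank one and $u_a\cdot\ell=1$, and write $E'$ in the
same way. If the blocks share exactly one summand, then $\mu=1/4$. If they
coincide, put $c_a=u_a\cdot\ell'\in\QQ$. Then $c_1c_2>0$, since both
hyperplanes meet $\mathcal C$, and
\[
 \mu=\frac{(c_1+c_2)^2}{4c_1c_2}\ge1,\qquad
 \mu(\mu-1)=\Bigl(\frac{c_1^2-c_2^2}{4c_1c_2}\Bigr)^2 .
\]
A product of two consecutive positive integers is not a square. Hence
$c_1=c_2$, and the two rays coincide. This proves the first assertion.

The hyperplanes of the birational rays therefore cut $\mathcal C$ into
chambers of $\widetilde W$, and the nef cone lies in the closure of one of
them. By Proposition~\ref{prop:rays}, every facet of the nef cone lies in a
reflecting hyperplane of $\widetilde W$. The second assertion follows.
\end{proof}

Thus the extremal rays correspond to the nodes $i$ of the Coxeter graph of
$\widetilde W$. On a special block we arrange that the chamber is
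$x_1\ge\cdots\ge x_n\ge0$. Let $\pi_i:X\to X_i$ be the contractions. We
call $i$ \emph{birational}, \emph{smooth} or \emph{singular} according as
$\pi_i$ is a blow-up, a smooth conic bundle, or a conic bundle with nonzero
discriminant $\Delta_i$. Let $\ell_i$ be a nontrivial fiber in the first
two cases, and a component of a line pair in the third. For a singular node
the fibers are numerically $2\ell_i$, so \emph{$\pi_i$ has no rational
section}.

Write the simple reflections of $\widetilde W$ as
$D\mapsto D-(D\cdot\ell_i)\beta_i$. By Lemma~\ref{lem:conic} and
Proposition~\ref{prop:birational}, in the three cases we have respectively
\begin{equation}\label{eq:beta}
 \beta_i=-2E_i,\qquad \beta_i=-K_{X/X_i},\qquad
 \beta_i=-2K_{X/X_i}+\Delta_i/2.
\end{equation}
Put $b_{ij}=\beta_i\cdot\ell_j$ and fix a $\widetilde W$-invariant inner
product. For $i\ne j$ we have $b_{ij}\le0$. If $b_{ij}\ne0$, then $i$ and
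$j$ lie in one block, and
\begin{equation}\label{eq:cartan}
 b_{ij}b_{ji}\in\{1,2\},\qquad b_{ij}/b_{ji}=|\beta_i|^2/|\beta_j|^2 .
\end{equation}

\section{Singular conics and double covers}\label{sec:covers}

For a singular node $i$ we use the notation of Lemma~\ref{lem:conic} for
$\pi=\pi_i:X\to S=X_i$, adding the subscript $i$ when needed. In
particular,
\[
 L=-K_{X/S}+\Delta/2,\qquad L\cdot\ell_i=1,\qquad
 \beta_i=2\alpha=L-K_{X/S}.
\]

\begin{lemma}\label{lem:nef}
Every component of $\Delta_i$ is nef. If $|\beta_i|$ is minimal among the
singular nodes of its block, then $L_i$ is nef.
\end{lemma}

\begin{proof}
The inverse image of a component of $\Delta$ is irreducible, since $\pi$ is
elementary. It is singular, so it is not one of the smooth divisors $E_j$.
Hence it has nonnegative degree on every extremal ray.

Suppose that $L\cdot\ell_j<0$. Consider the integers
$k=K_{X/S}\cdot\ell_j$ and $d=\Delta\cdot\ell_j\ge0$. Since
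$L\cdot\ell_j=d/2-k$, we have $k\ge1$ and
$b_{ij}=L\cdot\ell_j-k\le-3/2$. By \eqref{eq:cartan},
$0<|b_{ji}|\le4/3$ and $|\beta_j|<|\beta_i|$. Thus $j$ is not singular. By
\eqref{eq:beta}, $b_{ji}$ is an integer, which is even if $j$ is
birational. Therefore $j$ is smooth, $b_{ji}=-1$ and $b_{ij}=-2$. It
follows that $k=1$ and $d=0$.

Now $\pi^*\Delta=\pi_j^*D$ for a nonzero reduced divisor $D$ on $X_j$.
Lemma~\ref{lem:conic}(iv) gives $\pi_j(\Sigma)\subset\Sing D$, so
$\pi_{j*}[\Sigma]=0$. On the other hand,
$\pi_{j*}(L\Delta/2)=(L\cdot\ell_j)D/2\ne0$, a contradiction.
\end{proof}

The next lemma is a form of the Lefschetz theorem for morphisms with large
fibers; compare \cite[Part~II, Chapter~1]{GM}.

\begin{lemma}\label{lem:artin}
Let $Y$ be a smooth projective variety and $H$ an effective divisor. Assume
that a multiple of $H$ is base point free, with associated morphism
$\varphi$. Let $\mathbb L$ be a local system of $\QQ$-vector spaces on
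$U=Y\setminus H$. If $H^k_c(U,\mathbb L)\ne0$, then there is an irreducible
closed subset $Z\subset U$ with
\[
 2\codim Z+\dim\varphi(Z)\le k.
\]
\end{lemma}

\begin{proof}
Put $n=\dim Y$. The morphism $U\to\varphi(U)$ is proper, with affine image.
By Poincar\'e duality and the Leray spectral sequence,
$H^a(\varphi(U),R^b\varphi_*\mathbb L^\vee)\ne0$ for some $a+b=2n-k$. By
Artin's theorem \cite[Theorem~3.1.13]{Laz}, a constructible sheaf on an
affine variety has no cohomology above the dimension of its support. So the
support of $R^b\varphi_*\mathbb L^\vee$ has dimension $t\ge a$. The fibers
over it have dimension at least $b/2$. Hence there is $Z$ with
$\dim\varphi(Z)=t$ and $\dim Z\ge t+b/2$. Then
$2\codim Z+t\le2n-t-b\le k$.
\end{proof}

We say that a singular node \emph{splits} if $\pi$ factors as a finite
double cover $X\to X'$, whose ramification divisor has class $L$, followed
by a smooth $\PP^1$-fibration $X'\to S$.

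\begin{lemma}\label{lem:split}
If $\PP\setminus X$ contains a complete subvariety $Z$ with
$\dim Z=\dim S$, then the node splits.
\end{lemma}

\begin{proof}
The fibers of $\PP\setminus X\to S$ are affine, so $Z\to S$ is finite and
surjective. A point of $Z$ is a line $\CC v\subset\cE_s^\vee$ with
$q(v,v)\ne0$. The tensors $v\otimes v/q(v,v)$ form a section of the
pullback of $\Sym^2\cE^\vee\otimes\cM^{-1}$ to $Z$. Its trace is a
symmetric map $w:\cE\otimes\cM\to\cE^\vee$ on $S$.

The endomorphism $A=wq$ of $\cE^\vee$ is self-adjoint for $q$. Its
characteristic polynomial is constant, because $S$ is projective. Its trace
is $\deg(Z/S)\ne0$, and its determinant is zero, because $\Delta\ne0$. Thus
\[
 \cE^\vee=\cE_0\oplus\cE_1,\qquad
 \cE_0=\ker A^3,\quad\cE_1=\operatorname{im}A^3,
\]
is a $q$-orthogonal sum of two nonzero subbundles. At every point $s$ we
have $\ker q_s\subset\ker A_s\subset\cE_{0,s}$. Hence $q$ is everywhere
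nondegenerate on $\cE_1$.

If $\cE_1$ had rank two, its isotropic lines would form an \'etale double
cover of the simply connected variety $S$, and $\pi$ would have a section.
So $\cE_1$ has rank one, and $\cE_1^{\otimes2}\cong\cM$. Projection from
$\cE_1$ makes $X$ a double cover of the bundle of lines in $\cE_0$. The
ramification divisor is cut out by the $\cE_1$-coordinate, and its class is
$h+c_1(\cE_1)=L$.
\end{proof}

\begin{theorem}\label{thm:descent}
Assume that the implication \textup{(2)}$\Rightarrow$\textup{(3)} of
Theorem~\ref{thm:main} holds in dimension $N-1$. If $X$ has a singular
node, then it has one that splits and for which $L$ is nef and $L^3\ne0$.
\end{theorem}

\begin{proof}
The first step is the general case. The other steps deal with
$\nu(L)\le3$.

\step{Step 1: a singular node with $L$ nef and $L^4\ne0$ splits.}
We have $H^1(\PP,\OO_\PP)=0$, and $H^1(X,\OO_X(2kL))=0$ for $k\ge0$ by
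Kodaira vanishing. The sequences
\[
 0\longrightarrow\OO_\PP((k-1)X)\longrightarrow\OO_\PP(kX)
 \longrightarrow\OO_X(2kL)\longrightarrow0
\]
show by induction that $H^1(\PP,\OO_\PP(kX))=0$, and hence that all
sections of $2kL$ extend to $\PP$. As $L$ is semiample, some $|kX|$ is base
point free. Let $\varphi$ be its morphism.

By Lemma~\ref{lem:conic}(i), $H^4_c(\PP\setminus X,\QQ)\ne0$.
Lemma~\ref{lem:artin} gives $Z\subset\PP\setminus X$ with
$2\codim Z+\dim\varphi(Z)\le4$. If $\codim Z=0$, then
$\dim\varphi(X)\le3$, contrary to $L^4\ne0$. If $\codim Z=1$, then the
closure of $Z$ meets the relatively ample divisor $X$ in a nonzero divisor
$D$ with $\dim\varphi(D)\le1$. This gives $DL^2=0$, contrary to
Lemma~\ref{lem:nu}(iii). Hence $\codim Z=2$ and $\varphi(Z)$ is a point.
Then $Z$ is complete, and Lemma~\ref{lem:split} applies.

\step{Step 2: singular nodes in blocks of rank at least three.}
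Suppose that such a block has a singular node, and choose one, $i$, with
$|\beta_i|$ minimal. Then $L$ is nef, and by Step~1 we may assume that
$L^4=0$. By Lemma~\ref{lem:nu}(ii), $\nu(L)=3$, the block has type $A_3$,
and $L$ lies in it. If the block were special, $L$ would be a multiple of
$e_1+e_2+e_3$, which contradicts $L\cdot\ell_i=1$. So the block is
ordinary, $i$ is an end node, and $L$ vanishes on all other extremal rays.

Let $j$ be the middle node. Since $L\cdot\ell_j=0$, the number
$b_{ij}=-K_{X/S}\cdot\ell_j$ is an integer. As $b_{ij}b_{ji}=1$, we get
$|\beta_j|\le|\beta_i|$. If $j$ is singular, then $L_j$ is nef, and
$L_j^4\ne0$ because $j$ is not an end node. In that case Step~1 applies to
$j$. We may therefore assume that $j$ is smooth. Then $b_{ij}=b_{ji}=-1$,
and
\[
 \Delta\cdot\ell_j=2,\qquad -K_S\cdot\ell_j=3 .
\]
The class $\Delta=4L-2\beta_i$ vanishes on every other extremal ray. Its
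components are nef, so each of them is positive on $\ell_j$.

Let $X\to S\to Y$ be the contraction of the face spanned by $\ell_i$ and
$\ell_j$. By Lemma~\ref{lem:nu}(i), $\dim Y=N-3$. Let $\Phi\to\Psi$ be the
conic bundle between the general fibers of $X$ and $S$ over $Y$. Since
$\rho(S/Y)=1$, the class $-K_\Psi\equiv3(-K_S-\Delta)|_\Psi$ is ample and
divisible by three. Thus $\Psi\cong\PP^2$, and $\Delta\cap\Psi$ is a
reduced conic.

For a conic bundle over $\PP^2$ with smooth total space, the discriminant
is nodal. Moreover, the double cover of its normalization that parametrizes
the components of the fibers is branched exactly over the nodes
\cite[Propositions~1.2 and~1.5]{Beauville}. A line has no double cover with
a single branch point, so $\Delta\cap\Psi$ is smooth. Every component of
$\Delta$ meets $\Psi$, so $\Delta$ is irreducible. Let $\Sigma_0$ be the
component of $\Sigma$ that dominates $\Delta$. The other components lie
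over $\Sing\Delta$ and do not meet $\Phi$.

Consider the effective divisor $\mathcal D=\pi_j^*\pi_{j*}[\Sigma]$. By
Lemma~\ref{lem:conic}(iv), its class is $(\Delta\cdot\ell_j)L/2=L$. In
particular, it meets $\Phi$. Hence $\pi_{j*}\Sigma_0\ne0$, and
$\Sigma_0\subset\mathcal D$. The divisor $\mathcal D$ is defined by a
section $y$ of $\mathcal F=\cE\otimes\mathcal N$, where
$\mathcal N^{\otimes2}\cong\cM$. Regard $q$ as a map
$\mathcal F^\vee\to\mathcal F$. At a general point $s\in\Delta$, the form
$y(s)$ vanishes on $\ker q_s$, so it lies in the image of $q_s$. Therefore
$\operatorname{adj}(q)y$ vanishes on the reduced divisor $\Delta$, and
\[
 v=q^{-1}y=\operatorname{adj}(q)y/\det q
\]
is a nonzero regular section of $\mathcal F^\vee$. The function $q(v,v)$ is
constant. It is nonzero, since $\pi$ has no rational section. Thus $v$
defines a section of $\PP\to S$ disjoint from $X$, and $i$ splits by
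Lemma~\ref{lem:split}.

\step{Step 3: in the remaining case $\nu(\delta)=2$.}
We may now assume that all singular nodes lie in blocks of type $A_1$ or
$D_2$. Such a block has at most one singular node, so every $L_i$ is nef.
By Step~1, we may assume that every $L_i^4$ is zero.

Fix a singular node. The class $\alpha$ spans a summand of rank one, so
$\alpha^2=0$ and $L^k=k\alpha\delta^{k-1}+\delta^k$. Hence
$\nu(L)=\nu(\delta)+1$, and $\nu(\delta)$ is one or two.

Suppose that $\nu(\delta)=1$. Then $\delta$ defines a contraction
$S\to\PP^1$, and $L$ defines a contraction $X\to Y$ onto a surface. Let
$\Phi$ be a general fiber of the latter. Since $\delta L^2=0$ and $L$ is
$\pi$-ample, $\pi$ maps $\Phi$ finitely onto a general fiber $S_t$. The
class $K_{X/S}=2\delta-L$ is numerically trivial on $\Phi$, so
$\Phi\to S_t$ is \'etale. It is an isomorphism, because $S_t$ is a smooth
image of a Fano variety. Thus $Y$ maps rationally to $\PP^1$ with rational
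general fiber, and $X$ is birational over $S$ to $Y\times_{\PP^1}S$. By
Tsen's theorem, $\pi$ has a rational section, a contradiction.

Hence $\nu(\delta)=2$ and $L^3\ne0$. By Lemma~\ref{lem:nu},
$\delta=u+u'$, where $u$ and $u'$ span two distinct summands of rank one.

\step{Step 4: there is a singular node in an ordinary block.}
Suppose that the singular node $i$ lies in a special block. On the
birational ray of this block, $\alpha$ is negative, so $\delta$ is
positive. Hence one of $u,u'$, say $u$, lies in this block, and $u'$ is the
component of $\delta$ in another block. Choose a node $j$ of that block
with $\delta\cdot\ell_j>0$. If that block is special, then the nef class
$u'$ is a multiple of $e_1+e_2$, and $j$ is birational. So it suffices to
show that $j$ is singular.

Suppose not. Put $X^\circ=X$ if $j$ is smooth, and $X^\circ=E_j$ if $j$ is
birational. Then $X^\circ$ is smooth, it is a union of fibers of $\pi_i$,
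and $\pi_j|_{X^\circ}$ is a smooth $\PP^1$-fibration. Let $D$ be a general
nef class that vanishes on $\ell_i$ and $\ell_j$. Its restriction to
$X^\circ$ has numerical dimension $\dim X^\circ-2$. For smooth $j$ this is
Lemma~\ref{lem:nu}(i). For birational $j$, the component of $D$ in the
block of $j$ is a multiple of $e_1$, which annihilates $E_j=-e_2$, and the
sum of the other components has $\nu=N-3$.

A general fiber of the contraction of $X^\circ$ defined by $D$ is therefore
a smooth surface $\Phi$. It is a $\PP^1$-bundle under $\pi_j$, so
$\rho(\Phi)=2$. Since $\Delta_i\cdot\ell_j>0$, it contains a line of a
singular fiber of $\pi_i$. By adjunction, this line is a $(-1)$-curve in a
fiber of the ruling $\pi_i|_\Phi$. Hence $\rho(\Phi)\ge3$, a contradiction.

\step{Step 5: a singular node in an ordinary block of rank one splits.}
Now $\alpha$ is nef, and it defines a contraction $g:X\to\PP^1$. A general
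fiber $\Phi$ has class $m\alpha$, where $m=\Phi\cdot\ell_i$ is a positive
integer. The morphism $(g,\pi):X\to\PP^1\times S$ is finite of degree $2m$.
If $m=1$, its ramification divisor has class $K_{X/S}+2\alpha=L$, and the
proof is complete.

Put $A=-K_S-\delta$. Then $-K_X=\alpha+A$ and $\pi_*(K_X^2)=4A$, so $A$ is
positive on every curve. The Mori cone of $S$ is generated by finitely many
curves, so $A$ is ample. Thus $S$ is Fano. It is of type $W'$, where $W'$
is obtained from $W$ by deleting the factor of $\alpha$. By hypothesis, $S$
is a standard cover of a model $M$.

Since $\delta$ is nef and $\nu(\delta)=2$, Lemma~\ref{lem:nu} shows that it
involves only factors $\PP^1$ and $\FF_1$ of $M$. It is therefore the
pullback of a nef and big class under a contraction $M\to T$, where
$T=\FF_1$ or $T=\PP^1\times\PP^1$. The direct image of $\OO_S$ on $M$ is
$\bigoplus_J\OO_M(-\sum_{a\in J}\lambda_a)$. Because $\lambda_a^3\ne0$, the
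summands with $J\ne\emptyset$ have no sections on a general fiber of
$M\to T$. Hence $S\to T$ is a contraction. In particular,
$\Delta=4\delta$ comes from an integral class on $T$. By relative Kodaira
vanishing, the polynomials $\chi(S,t\delta)$ and $\chi(T,t\delta)$ agree.

On $\Phi$ we have $\alpha=0$. Lemma~\ref{lem:conic}(iii) gives
$\operatorname{td}(\Phi)=\operatorname{td}(S)(1+e^{-\delta})/2$. Since
$\Phi$ is Fano and has degree $2m$ over $S$, Riemann--Roch yields
$1=m(1+\chi(T,-\delta))$, that is,
\begin{equation}\label{eq:RR}
 \delta\cdot(-K_T-\delta)=4-2/m .
\end{equation}
Note also that $-K_M-\delta=A+\sum\lambda_a$ is ample.

If $T=\FF_1$, write $\delta=aH-bE$, where $H$ is the pullback of a line and
$E$ is the exceptional curve. Then $0\le b<1$, and the left side of
\eqref{eq:RR} is $a(3-a)-b(1-b)\le9/4$. So $m=1$. If
$T=\PP^1\times\PP^1$, then $\delta$ has bidegree $(a,b)$ with $0<a,b<2$ and
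$4a,4b\in\ZZ$. Equation \eqref{eq:RR} becomes
\[
 (4-4a)(4b-4)=16-16/m .
\]
The left side is a product of two integers of absolute value at most three,
so it is at most $9$ and differs from $8$. Again $m=1$.
\end{proof}

\section{Smooth fibrations and odd symplectic flags}\label{sec:smooth}

We use the following theorem of Occhetta, Sol\'a Conde and Wi\'sniewski
\cite[Theorem~A.1]{OSW}, which strengthens \cite{OSWW}. \emph{If a smooth
projective variety $Y$ has $\rho(Y)$ linearly independent $K_Y$-negative
extremal rays whose contractions are smooth $\PP^1$-fibrations, then $Y$ is
a complete flag variety.} The relative anticanonical classes of these
fibrations are then the simple roots. We need a relative version, which we
deduce with the help of the Bott--Samelson varieties of \cite{OSWW}.

\begin{lemma}\label{lem:quotient}
Let $\pi_1,\ldots,\pi_k$ be distinct smooth $\PP^1$-fibrations of a smooth
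projective variety $X$. The classes of the equivalence relation that they
generate are the fibers of a smooth morphism onto a smooth projective
variety. Each class is a complete flag variety, whose elementary
contractions are the restrictions of the $\pi_i$.
\end{lemma}

\begin{proof}
For a word $w=(i_1,\ldots,i_m)$ and $x\in X$, let $Z_w(x)$ be the variety
of sequences $(x=z_0,z_1,\ldots,z_m)$ with
$\pi_{i_t}(z_{t-1})=\pi_{i_t}(z_t)$. These towers of $\PP^1$-fibrations
form a smooth projective family over $X$. Let $X_w(x)$ be the image of
$Z_w(x)$ under $z_m$. Its dimension is the numerical dimension of the
pullback of an ample class, so it does not depend on $x$. Choose $w$ for
which it is maximal. Then appending a letter does not change the
irreducible variety $X_w(x)$, which is therefore the class of $x$.

The classes are the orbits of the local holomorphic vector fields tangent
to the $\pi_i$. By Nagano's theorem \cite{Nagano}, they are immersed
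submanifolds whose tangent spaces are the values of the Lie algebra
generated by these fields. As they are closed subvarieties of constant
dimension, they are the compact leaves of a regular foliation. They are
rationally connected, hence simply connected. By Reeb stability, they are
the fibers of a smooth morphism onto a component of the Hilbert scheme; see
\cite[Corollary~2.11]{Horing}.

Finally, $N_1(X_w(x))$ is a quotient of $N_1(Z_w(x))$, so it is spanned by
fibers of the $\pi_i$. The theorem quoted above shows that $X_w(x)$ is a
complete flag variety. Such a variety has exactly as many elementary
contractions as its Picard number, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudoindex}]
Identify $V$ with its pullback to $X$, and consider the extremal rays on
which $V$ does not vanish. Since $\iota_X\ge2$,
Proposition~\ref{prop:rays} and Lemma~\ref{lem:conic} show that their
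contractions $\pi_1,\ldots,\pi_k$ are smooth $\PP^1$-fibrations. They also
show that the relative anticanonical classes $\beta_i$ lie in $V$, and that
$s_i(D)=D-(D\cdot\ell_i)\beta_i$ is a reflection in $W$, where $\ell_i$ is
a fiber of $\pi_i$.

Let $\Phi\subset X$ be one of the complete flag varieties given by
Lemma~\ref{lem:quotient}. The restriction $V\to N^1(\Phi)_\QQ$ is
surjective, because the $\beta_i$ restrict to the simple roots. It is
injective, because a class in its kernel vanishes on all extremal rays of
$X$. Hence the inequalities $D\cdot\ell_i\ge0$ define a simplicial cone in
$V_\RR$.

This cone consists of nef classes. By \eqref{eq:volume}, $D^N$ changes sign
across each reflecting hyperplane, so none of these meets its interior. Its
walls are reflecting hyperplanes, so it is a chamber, and the $s_i$
generate $W$. Therefore $\Phi$ has the Coxeter graph of $F$. In particular,
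$\dim\Phi=N$ and $X=\Phi$.
\end{proof}

We recall the structure of $O_n$. A maximal isotropic subspace of
$\CC^{2n-1}$ contains the kernel of the form. So $O_n$ is the bundle of
complete flags in $\OO\oplus\cU$, where $\cU$ is the tautological subbundle
on the Lagrangian Grassmannian $LG(n-1,2n-2)$. It has dimension $n(n-1)$.
The classes $e_k=-c_1(U_k/U_{k-1})$ form a basis of its Picard group, and
so do the Pl\"ucker classes $\omega_k=e_1+\cdots+e_k$. The dual curves
$\Gamma_k$ are obtained by varying $U_k$ alone; for $k=n$, we take
$U_{n-1}$ to contain the kernel. We have
\[
 -K_{O_n}=2\omega_1+\cdots+2\omega_{n-1}+\omega_n,\qquad
 \prod_k(1-e_k^2)=1,\qquad e_1\cdots e_n=0 .
\]
The last two equations are Borel's relations for $D_n$. A graded
homomorphism from a Poincar\'e duality algebra is injective if it is
nonzero in top degree. Hence $O_n$ is Fano of type $W(D_n)$. The connection
with the cohomology of type $D_n$ was pointed out by Mihai
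\cite[\S1]{Mihai}.

\begin{proposition}\label{prop:model}
Let $X$ be a smooth Fano variety of type $W$, where $W$ has no irreducible
factor of rank two. If $X$ has no singular node, then $X$ is a model for
$W$.
\end{proposition}

\begin{proof}
We construct a complete flag variety inside $X$ and recover $X$ from it.

\step{Step 1: a flag bundle.}
In a special block we have $\ell_k=c_k(x_k-x_{k+1})$ and
$\beta_k=(e_k-e_{k+1})/c_k$ for $k<n$, with $c_k>0$. By \eqref{eq:beta},
these $\beta_k$ are integral classes. So $c_k/c_{k+1}$ and its inverse are
integers, as are $E\cdot\ell_{n-1}=c_{n-1}$ and
$\beta_{n-1}\cdot\ell_n=-1/c_{n-1}$. Hence all $c_k$ equal one.

Apply Lemma~\ref{lem:quotient} to the smooth nodes of all special blocks,
and let $p:X\to Y$ be the resulting morphism. Its fibers are products of
flag varieties of type $A_{n-1}$, one for each special block. On the
corresponding factor, $E$ restricts to the last fundamental weight, and it
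is trivial on the other factors. Thus $\cV=p_*\OO_X(E)$ is locally free of
rank $n$. The variety $X$ is the fiber product over $Y$, taken over the
special blocks, of the bundles of complete flags
$\cV_1\subset\cdots\subset\cV_n=\cV$. Here $\cV_n/\cV_{n-1}=\OO_X(E)$, and
the formula for $\beta_k$ gives $c_1(\cV_k/\cV_{k-1})=-e_k$.

The equation of $E$ is a section $\sigma$ of $\cV$, and
$E=\{\sigma\in\cV_{n-1}\}$. Since $E$ is smooth, $d\sigma$ is surjective at
every zero of $\sigma$. The zero locus thus has codimension $n$ and class
$c_n(\cV)$. But $p^*c_n(\cV)=\pm e_1\cdots e_n=0$, so $\sigma$ vanishes
nowhere.

\step{Step 2: a complete flag variety in $X$.}
Let $X_0\subset X$ be defined by $\cV_1=\CC\sigma$ for all special blocks.
It is the fiber product of the flag bundles of the quotients $\cV/\OO_Y$,
and it lies in every $E$. If there are $m$ special blocks, then
$\rho(X_0)=\rho(X)-m$.

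Each class $e_1$ vanishes on $X_0$. Setting $e_1=0$ turns Borel's relations
for $D_n$ into those for $C_{n-1}$ in $e_2,\ldots,e_n$. So the restriction
map to $X_0$ factors through the cohomology algebra of a flag variety in
which each special $D_n$ is replaced by $C_{n-1}$. That flag variety has
dimension $N-\sum(n-1)=\dim X_0$. Hence \eqref{eq:volume} holds on $X_0$,
with the coroots of this new system.

Let $j$ be a birational node or a node of an ordinary block. Then $\ell_j$
is proportional to one of these coroots, so $\pi_j|_{X_0}$ is not
generically finite. The nontrivial fibers of $\pi_j$ are irreducible
curves. Thus $X_0$ is a union of such fibers, and $\pi_j|_{X_0}$ is a
smooth $\PP^1$-fibration. The same is clear for the nodes $2,\ldots,n-1$ of
a special block. We have found $\rho(X_0)$ independent smooth
$\PP^1$-fibrations, so $X_0$ is a complete flag variety.

\step{Step 3: identification of $X$.}
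The simple roots of $X_0$ are the restrictions of the $\beta_j$. For a
birational node, this follows from Lemma~\ref{lem:conic} on $X_0$ with
$\alpha=2e_n$, since $e_n^2=-\sum_{k<n}e_k^2$. A special block therefore
contributes the roots $e_2-e_3,\ldots,e_{n-1}-e_n,2e_n$, that is, the
variety of isotropic flags in the symplectic space $\CC^{2n-2}$. The
ordinary blocks contribute a complete flag variety $F_0$. It follows that
\[
 Y=F_0\times\prod LG(n-1,2n-2),\qquad
 \cV/\OO_Y=p_*\OO_{X_0}(-e_n)=\cU .
\]
The bundle $\cU^\vee$ is irreducible, homogeneous and globally generated,
so $H^1(Y,\cU^\vee)=0$ by Bott's theorem. Hence
$\cV\cong\OO_Y\oplus\cU$, and $X\cong F_0\times\prod O_n$.
\end{proof}

\section{Classification from maps of nonzero degree}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A map of nonzero degree is injective on rational cohomology, so (1) implies
(2).

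\step{Step 1: \textup{(2)} implies \textup{(1)}.}
This step is valid for every $G$. Write $F=K/T$, with $K$ compact and
simply connected and $T$ a maximal torus. Then $F$ is the homotopy fiber of
$BT\to BK$, and the rationalizations of $BT$ and $BK$ are products of
Eilenberg--MacLane spaces. Hence the given embedding
$\theta:H^*(F,\QQ)\to H^*(X,\QQ)$ is induced by a map from $X$ to the
rationalization $F_\QQ$.

The space $F$ is a formal simply connected finite complex. By
\cite[Corollary~1.1]{Manin}, there are an integer $t_0\ge1$ and self-maps
$f_z$ of $F$, for all $z\ge1$, that act on $H^k(F,\QQ)$ by $(zt_0)^k$.
Since $H_*(F,\ZZ)$ is torsion free, the mapping telescope of
$f_1,f_2,\ldots$ is $F_\QQ$. A map from the compact space $X$ to the
telescope lands in a finite stage. We obtain $f:X\to F$ with
$f^*=t^k\theta$ on $H^k$ for some $t\ne0$. Its degree is nonzero.

\step{Step 2: \textup{(3)} implies \textup{(2)}.}
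A model $M$ is Fano of type $W$. We argue by induction on the number $k$ of
branch divisors. Let $X'$ be the standard cover defined by
$H_1,\ldots,H_{k-1}$. It is Fano, since $-K_M-\sum_{a<k}\lambda_a$ is
ample, and it is of type $W$ by induction. Let $H\subset X'$ be the branch
divisor of $X\to X'$. Then
\[
 H^2(X,\QQ)=H^2(X',\QQ)\oplus H^2_c(X'\setminus H,\mathbb L)
\]
for a local system $\mathbb L$ of rank one. If the last group were nonzero,
Lemma~\ref{lem:artin} would give either $\lambda_k^3=0$ or a prime divisor
$D$ with $D\lambda_k=0$. The first is excluded by assumption, and the
second by Lemma~\ref{lem:nu}(iii). Hence $X$ is of type $W$.

\step{Step 3: lifting the curves $\Gamma_j$.}
Let $X'\to M$ be a standard cover. We claim that each $\Gamma_j$ can be
chosen in its family so that it lifts isomorphically to $X'$. It suffices
that the equation of every $H_a$ restrict to a square, possibly zero. This
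is automatic if $j\notin I_a$.

If $j\in I_a$, then $H_a$ has degree two on the fibers of the
$\PP^1$-fibration defined by $\Gamma_j$. If it met every fiber in two
distinct points, it would be an \'etale double cover of a simply connected
variety. But $H_a$ is connected, since $\nu(\lambda_a)\ge2$. This proves
the claim. The lift has anticanonical degree two if $j$ is free and lies in
no $I_a$, and degree one otherwise.

\step{Step 4: \textup{(2)} implies \textup{(3)}.}
We use induction on $N$ and, for fixed $N$, on the number of singular
nodes. If there are none, Proposition~\ref{prop:model} applies. Otherwise,
let $g:X\to X'$ be the double cover given by Theorem~\ref{thm:descent} for
a node $i$. It is defined by a line bundle $L'$ with $g^*L'=L$ and a branch
divisor in $|2L'|$.

We have $\rho(X')=\rho(X)$ and $g^*(-K_{X'})=-K_X+L$. So $X'$ is Fano of
type $W$, and its extremal rays correspond to those of $X$. Every fiber of
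an elementary contraction of $X'$ is the image of a fiber of the
corresponding contraction of $X$. Hence a node that is singular for $X'$ is
singular for $X$. The node $i$ is smooth for $X'$. By induction, $X'$ is a
standard cover of a model $M$, with data $(I_a,H_a)$ for $a=1,\ldots,k$.

The class $L'$ is nef, and $-K_{X'}-L'$ is ample. On the lifted curves of
Step~3, this gives
\[
 0\le L'\cdot\Gamma_j<-K_{X'}\cdot\Gamma_j .
\]
Therefore $L'$ is the pullback of $\lambda=\sum_{j\in I}\omega_j$, where
$I$ is a set of free indices disjoint from the $I_a$. Moreover,
$\lambda^3\ne0$. We have
\[
 H^0(X',2L')=\bigoplus_{J\subset\{1,\ldots,k\}}
 H^0\Bigl(M,\,2\lambda-\sum_{a\in J}\lambda_a\Bigr).
\]
For $a\in J$, the class on the right is negative on the curves $\Gamma_j$
with $j\in I_a$, and these cover $M$. So only $J=\emptyset$ contributes,
and the branch divisor of $g$ is the pullback of some
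$H_{k+1}\in|2\lambda|$.

Thus $X$ is the fiber product of the double covers of $M$ branched along
$H_1,\ldots,H_{k+1}$. By the Jacobian criterion, the smoothness of $X$
means that these divisors are smooth and that their sum has simple normal
crossings. Hence $X$ is a standard cover.
\end{proof}

\begin{remark}\label{rem:rank-two}
In types $A_2$ and $B_2$, conditions (1) and (2) do not imply (3).

Let $X\subset\PP^2\times\PP^2$ be a smooth divisor of bidegree $(1,2)$. Its
cubic form $3ab(2a+b)$ has three distinct rational linear factors, so $X$
is of type $W(A_2)$. But $(-K_X)^3=30$, whereas the standard covers of
$SL_3/B$ have anticanonical degree $48$ or $12$.

Next, let $Y\subset\operatorname{Gr}(2,4)$ be a smooth quadric section, and
let $X\to Y$ be the universal line. Then $X$ is a Fano fourfold of Picard
number two. The tautological bundle satisfies $c_1^2=2c_2$ and $c_2^2=0$ on
$Y$, so $X$ is of type $W(B_2)$. It is not a flag variety, since $Y$ is not
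homogeneous. The fibers of $X\to Y$ have pairwise distinct images under the
other contraction $X\to\PP^3$. On a nontrivial standard cover of $Sp_4/B$
with a smooth node, these images would coincide in pairs, because of the
covering involution.

We do not know whether Theorem~\ref{thm:main} holds in type $G_2$.
\end{remark}

In types $A$ and $E$, the degree of the map determines the degree of the
cover. This gives the exact condition on $\deg f$ under which $X\cong F$.

\begin{corollary}\label{cor:degree}
Let $G$ be simple of type $A_r$ with $r\ge4$, or of type $E_r$. Let $X$ be
a smooth Fano variety of dimension $N$ and Picard number $r$, and let
$f:X\to F$ be a continuous map of nonzero degree. Then $X$ is a Galois
cover of $F$ with group $(\ZZ/2\ZZ)^k$, where $0\le k\le r$, and
\[
 |\deg f|=2^kc^N
\]
for a positive integer $c$. Every such $k$ occurs. In particular,
$X\cong F$ if and only if the $2$-adic valuation of $\deg f$ is divisible
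by $N$.
\end{corollary}

\begin{proof}
The only model is $F$, so there is a standard cover $\phi:X\to F$, of
degree $2^k$. By Bertini's theorem, standard covers exist for all $k\le r$.
The automorphism $(\phi^*)^{-1}f^*$ of $V$ preserves the line of quadratic
relations and, by \eqref{eq:volume}, the set of reflecting hyperplanes. It
is thus a similarity that permutes the root lines. All roots have the same
length, so it is $c$ times an automorphism of the root system, with
$c\in\QQ_{>0}$. Hence $|\deg f|=2^kc^N$, and $c$ is an integer because
$k<N$. If $k>0$, then $X$ contains a curve of anticanonical degree one by
Step~3 above, so $X\not\cong F$.
\end{proof}

Double covers of the kind considered here appear in two earlier
classifications. Druel \cite{Druel} treats Fano varieties whose effective
divisors are nef and whose Picard number equals their dimension. This
includes the case of Theorem~\ref{thm:main} in which $F=(\PP^1)^r$ and
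there is no birational node. Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS}
treat Fano $\PP^1$-bundles over manifolds with $H^2\cong H^4\cong\ZZ$,
which is related to the rank-two cases left aside here. For degrees of
continuous maps between partial flag manifolds of type $A$, see
Mandal \cite{Mandal}.

\end{document}
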